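\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\aas}{\textsf{a.a.s.}\xspace}
\newcommand{\veca}{\boldsymbol{a}}
\newcommand{\vecp}{\boldsymbol{p}}
\newcommand{\vecalpha}{\boldsymbol{\alpha}}
\newcommand{\vecX}{\boldsymbol{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An elementary proof of the two values\\ of the chromatic number of a random hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dyer, Frieze and Greenhill, extending a theorem of Achlioptas and Naor, proved that the chromatic number of a random $r$-uniform hypergraph with $n$ vertices and $cn$ edges almost always takes one of two explicit values. We give a short, self-contained proof of their result, for all parameters and with the same constants. It uses no sharp threshold theorem, no Laplace approximation and no numerical computation.
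\end{abstract}

\section{Introduction}\label{sec:intro}

We consider colourings of a random $r$-uniform hypergraph with $n$ vertices and $cn$ edges, for fixed $r$ and $c$. Dyer, Frieze and Greenhill~\cite{DFG} identified two consecutive integers, one of which is the chromatic number with probability tending to~$1$ as $n\to\infty$. The case $r=2$ is due to Achlioptas and Naor~\cite{AN}, and the case of two colours was studied by Achlioptas and Moore~\cite{AM}. Our purpose is to prove the theorem of~\cite{DFG} by elementary means.

The proof in~\cite{DFG} has three substantial parts. The first is an optimisation over stochastic matrices, which needs two rounds of Lagrange multipliers, an appendix of inequalities and a numerical treatment of nineteen exceptional cases. The second is a Laplace approximation on a lattice~\cite{GJR}, which shows that a colouring exists with probability bounded away from zero. The third is the sharp threshold theorem of Hatami and Molloy~\cite{HM}, resting on the work of Friedgut~\cite{Fri}, which raises this probability to $1-o(1)$.

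We replace the first part by an inequality for a single probability vector. For $r=2$ this is proved by drawing a tangent line, and a short induction transfers it to every $r$. We avoid the other two parts by adding the edges one at a time and following the number of colourings. For this, moment estimates that are correct up to a power of $n$ are enough.

Better bounds on the colourability threshold are known when the parameters are large. See Coja-Oghlan and Vilenchik~\cite{CV} for graphs, and Ayre, Coja-Oghlan and Greenhill~\cite{ACG} and Shabanov~\cite{Sha} for hypergraphs. These results do not cover all the cases of~\cite{DFG}. Small subgraph conditioning is a known alternative to sharp thresholds, as in~\cite{KPW}, but it requires precise asymptotics for the moments. Recently, elementary proofs of sharp thresholds were found for random satisfiability~\cite{Car,OAI}, and Zakharov~\cite{Zak} has adapted the method to hypergraph colouring with two colours.

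\begin{remark}\label{rem:credit}
Several of our ideas are borrowed. Overlap matrices, the relaxation of their column sums and the linearisation of the logarithm come from~\cite{AN,DFG}. The scheme of Section~\ref{sec:process}, in which overlaps control the drift of the logarithm of the number of solutions until a stopping time, is that of Perkins and Xu~\cite{PX} for the symmetric perceptron. In their dense model a single constraint is very unlikely to remove many solutions. A sparse model needs a separate argument, and ours is Lemma~\ref{lem:vertex}. It deletes and restores one vertex, as is usual in the cavity method. To our knowledge, that lemma and the comparison in Lemma~\ref{lem:compare} are new in this problem. Further attributions are made in Section~\ref{sec:opt}. None of the cited results is used in the proof.
\end{remark}

\subsection{Hypergraphs}\label{sec:hyper}

Write $[n]=\{1,\ldots,n\}$ and $M=\lfloor cn\rfloor$. Let $\calG(n,r,cn)$ be the uniform distribution on hypergraphs with vertex set $[n]$ and $M$ distinct edges, each an $r$-subset of $[n]$. An event holds \emph{asymptotically almost surely} (\aas) if its probability tends to $1$ as $n\to\infty$. We always assume that $n$ is large. Implicit constants depend only on $r$, $c$ and the number of colours.

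We work with independent, uniformly random $r$-subsets $e_1,\ldots,e_M$ of $[n]$, and let $G_m$ be the hypergraph with edges $e_1,\ldots,e_m$. These $M$ sets are distinct with probability
\[ \prod_{i<M}\Big(1-i\Big/\binom nr\Big)\,=\,e^{-O(M^2/n^r)}\,=\,\Omega(1), \]
and, conditional on this, $G_M$ has the distribution $\calG(n,r,cn)$. So whatever holds \aas for $G_M$ holds \aas in $\calG(n,r,cn)$.

For $v\in[n]$, let $G_m^v$ be obtained from $G_m$ by deleting the edges which contain $v$. The vertex $v$ remains, and is isolated. We also put $G_m^0=G_m$.

\subsection{Hypergraph colouring}\label{sec:colouring}

A \emph{$k$-colouring} of a hypergraph $H$ on $[n]$ is a map $\sigma:[n]\to[k]$ which is constant on no edge. Let $Z(H)$ be the number of $k$-colourings. The \emph{chromatic number} $\chi(H)$ is the least $k$ for which one exists. The following is the main theorem of~\cite{DFG}.

\begin{theorem}\label{thm:main}
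Let $r\geq2$ and $k\geq1$ be integers, and put $u_{r,k}=k^{r-1}\ln k$. Let $c>0$ be constant and $G\in\calG(n,r,cn)$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $c\geq u_{r,k}$ then \aas $\chi(G)>k$.
\item If $k\geq2$ and $\max\{r,k\}\geq3$, there is a constant $c_{r,k}\in(u_{r,k-1},u_{r,k})$ such that \aas $\chi(G)\leq k$ whenever $c<c_{r,k}$.
\end{enumerate}
\end{theorem}

The two values of the chromatic number are an immediate consequence.

\begin{theorem}\label{thm:two}
Let $r,k\geq2$, let $c\in[u_{r,k-1},u_{r,k})$ be a positive constant, and let $G\in\calG(n,r,cn)$. Then \aas $\chi(G)\in\{k,k+1\}$. If also $\max\{r,k\}\geq3$ and $c<c_{r,k}$, then \aas $\chi(G)=k$.
\end{theorem}

\begin{proof}
Part (a) with $k-1$ colours gives $\chi(G)\geq k$ \aas\ Part (b) with $k+1\geq3$ colours gives $\chi(G)\leq k+1$ \aas, because $c<u_{r,k}<c_{r,k+1}$. For the last claim, use part (b) with $k$ colours.
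\end{proof}

We now specify the constant. For a probability vector $\vecp$ with $N$ entries, define
\[ D(\vecp)\,=\,\sum_{i=1}^N p_i\ln(Np_i),\qquad Q(\vecp)\,=\,\sum_{i=1}^N p_i^r, \]
where $0\ln0=0$. For $k\geq2$, put $q=k^{1-r}\leq\frac12$ and
\begin{equation}\label{eq:const}
 \eta_{r,k}\,=\,\inf_{\veca}\,\frac{D(\veca)}{Q(\veca)-q},\qquad
 c_{r,k}\,=\,\frac{(1-q)^2}{q}\,\eta_{r,k},
\end{equation}
where $\veca$ runs over the non-uniform probability vectors with $k$ entries. This is the constant used in~\cite{DFG}: see Remark~\ref{rem:same}.

\begin{lemma}\label{lem:opt}
For all $r,k\geq2$ we have $u_{r,k-1}<c_{r,k}<u_{r,k}$.
\end{lemma}

In Section~\ref{sec:moments} we prove part (a). We also show that, for $c<c_{r,k}$, two random colourings of $G_m$ look almost independent as long as $G_m$ has nearly the expected number of colourings. In Section~\ref{sec:edges} we show that this near-independence, in turn, keeps the number of colourings large as further edges arrive. That gives colourability for $c<c_{r,k}$. Lemma~\ref{lem:opt} is proved in Section~\ref{sec:opt}.

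\section{Moment calculations}\label{sec:moments}

We begin with some standard facts. Let $\vecp$ have $N$ entries, let $\overline{\vecp}$ be the uniform vector, and let $\|\cdot\|$ be the Euclidean norm. On $(0,1]$, the second derivative of $z\ln z$ is at least $1$, and that of $z^r$ lies in $[0,r(r-1)]$. Apply Taylor's theorem at $1/N$ to each coordinate. The linear terms sum to zero, so
\begin{equation}\label{eq:taylor}
 \|\vecp-\overline{\vecp}\|^2\,\leq\,2D(\vecp),\qquad
 0\,\leq\,Q(\vecp)-N^{1-r}\,\leq\,r(r-1)D(\vecp).
\end{equation}
In particular $\eta_{r,k}\geq1/(r(r-1))>0$.

A map $[n]\to[N]$ has \emph{type} $\vecp$ if it takes each value $i$ exactly $np_i$ times. There are $O(n^N)$ types. If the values are sampled independently from $\vecp$, each map of type $\vecp$ has probability $N^{-n}e^{nD(\vecp)}$. Hence
\begin{equation}\label{eq:types}
 \text{at most $N^ne^{-nD(\vecp)}$ maps have type $\vecp$.}
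\end{equation}
Also, $r$ independent uniform vertices are distinct with probability $1-O(1/n)$. Therefore
\begin{equation}\label{eq:mono}
 \text{a map of type $\vecp$ is constant on a random edge with probability $Q(\vecp)+O(1/n)$.}
\end{equation}

\subsection{First moment}\label{sec:first}

Let $k\geq2$, and write $\mu_m=k^n(1-q)^m$.

\begin{lemma}\label{lem:first}
Let $0\leq m\leq M$ and $0\leq v\leq n$. Any map $\sigma:[n]\to[k]$ is a colouring of $G_m^v$ with probability $O\big((1-q)^m\big)$. Thus $\E[Z(G_m^v)]=O(\mu_m)$.
\end{lemma}

\begin{proof}
An edge contains $v$ with probability at most $r/n$. By \eqref{eq:taylor} and \eqref{eq:mono}, the required probability is at most $(1-q+O(1/n))^m$, and $m=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $k=1$, a single edge prevents a colouring. If $k\geq2$ and $c\geq u_{r,k}$, then $k(1-q)^c<ke^{-qc}\leq1$. So $\mu_M\to0$, and \aas $Z(G_M)=0$.
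\end{proof}

\subsection{Second moment}\label{sec:second}

From here until the end of Section~\ref{sec:edges} we assume that $0<c<c_{r,k}$, and define $\theta\in(0,1)$ by
\[ c\,=\,(1-\theta)^2c_{r,k}. \]
For maps $\sigma,\tau:[n]\to[k]$, let $\vecalpha$ and $\vecalpha'$ be their types. Their \emph{overlap} $\vecX=(x_{ij})$ is the type of the map $(\sigma,\tau):[n]\to[k]^2$. Its row sums are given by $\vecalpha$, so its $i$th row is $\alpha_i\veca_i$ for some probability vector $\veca_i$. Directly from the definitions,
\begin{equation}\label{eq:chain}
 D(\vecX)\,=\,D(\vecalpha)+\sum_{i=1}^k\alpha_iD(\veca_i),\qquad
 Q(\vecX)\,=\,\sum_{i=1}^k\alpha_i^rQ(\veca_i).
\end{equation}
Call $\sigma$ \emph{nearly balanced} if $\alpha_i^{r-1}\leq q/(1-\theta)$ for all $i\in[k]$.

\begin{lemma}\label{lem:second}
Let $0\leq m\leq M$ and $0\leq v\leq n$. If $\sigma$ is nearly balanced and $\tau$ is arbitrary, then both are colourings of $G_m^v$ with probability $O\big((1-q)^{2m}e^{(1-\theta)nD(\vecX)}\big)$.
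\end{lemma}

\begin{proof}
By \eqref{eq:mono} and inclusion-exclusion, the probability that a random edge contains $v$, or is monochromatic under neither map, is within $O(1/n)$ of
\begin{align*}
 1-Q(\vecalpha)-Q(\vecalpha')+Q(\vecX)\,
 &=\,1-(1-q)Q(\vecalpha)-Q(\vecalpha')+\sum_i\alpha_i^r\big(Q(\veca_i)-q\big)\\
 &\leq\,(1-q)^2+\frac{q}{(1-\theta)\eta_{r,k}}\sum_i\alpha_iD(\veca_i)\\
 &\leq\,(1-q)^2\Big(1+\frac{(1-\theta)D(\vecX)}{c}\Big).
\end{align*}
The first inequality uses $Q(\vecalpha),Q(\vecalpha')\geq q$, near balance and the definition of $\eta_{r,k}$. The second uses \eqref{eq:chain} and the definitions of $c_{r,k}$ and $\theta$. Now take the $m$th power, using $1+z\leq e^z$ and $m\leq cn$.
\end{proof}

For a $k$-colourable hypergraph $H$, let $\av{\cdot}$ denote the average over independent, uniformly random $k$-colourings $\sigma,\tau$ of $H$. Define the \emph{deficit} of $H$ at time $m$ to be
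\[ t_m(H)\,=\,\ln\big(n^4\mu_m/Z(H)\big), \]
which is $+\infty$ if $Z(H)=0$. Put $C=2(k^2+8)/\theta$. We say that $H$ is \emph{$m$-typical} if $t=t_m(H)$ satisfies
\begin{equation}\label{eq:typical}
 t\geq\ln n,\qquad\text{and}\qquad
 \av{D(\vecX)^{3/2}}\,\leq\,(Ct/n)^{3/2}\quad\text{if }t\leq n^{1/5}.
\end{equation}

\begin{lemma}\label{lem:typical}
Asymptotically almost surely, $G_m^v$ is $m$-typical for all $0\leq m\leq M$ and $0\leq v\leq n$.
\end{lemma}

\begin{proof}
Fix $m$ and $v$, and write $Z=Z(G_m^v)$ and $t=t_m(G_m^v)$. Let $U$ count the colourings of $G_m^v$ which are not nearly balanced. Let $V$ be the sum of $e^{\theta nD(\vecX)}$ over all pairs of colourings $(\sigma,\tau)$ with $\sigma$ nearly balanced.

If $\sigma$ is not nearly balanced, then $D(\vecalpha)\geq\gamma$ for a constant $\gamma>0$, by \eqref{eq:taylor}. Summing over types with \eqref{eq:types}, Lemmas~\ref{lem:first} and~\ref{lem:second} give
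\[ \E[Z]=O(\mu_m),\qquad \E[U]=O(n^ke^{-\gamma n}\mu_m),\qquad \E[V]=O(n^{k^2}\mu_m^2). \]
By Markov's inequality, with probability $1-O(n^{-3})$,
\[ Z\leq n^3\mu_m,\qquad U\leq e^{-\sqrt n}\mu_m,\qquad V\leq n^{k^2+3}\mu_m^2. \]
There are $O(n^2)$ choices of $(m,v)$, so it is enough to deduce \eqref{eq:typical} from these bounds.

The first bound says that $t\geq\ln n$. Suppose that $t\leq n^{1/5}$. Since $Z\geq e^{-t}\mu_m$, the proportion of pairs of colourings with $D(\vecX)>Ct/(2n)$ is at most
\[ \frac UZ+\frac{Ve^{-\theta Ct/2}}{Z^2}\,\leq\,e^{t-\sqrt n}+n^{k^2+3}e^{-(k^2+6)t}\,=\,O(n^{-3}). \]
As $D(\vecX)\leq2\ln k$ for every pair, $\av{D(\vecX)^{3/2}}\leq(Ct/(2n))^{3/2}+O(n^{-3})\leq(Ct/n)^{3/2}$.
\end{proof}

\section{Adding the edges}\label{sec:edges}

In this section we assume also that $\max\{r,k\}\geq3$, and prove that \aas $Z(G_M)>0$. We will see that a typical edge changes the deficit very little. The danger is that one edge removes almost all the colourings, and we deal with this first.

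\subsection{Restoring one vertex}\label{sec:vertex}

The important feature of the next lemma is the exponent $3/2$. Since $D(\vecX)$ is roughly of order $1/n$, any exponent larger than $1$ allows a union bound over the edges.

\begin{lemma}\label{lem:vertex}
Let $H$ be a $k$-colourable hypergraph on $[n]$ with an isolated vertex $v$. Let $1\leq d\leq\ln n$ and $s=(r-1)d$. Form $H'$ by adding to $H$ exactly $d$ independent edges, each uniform among the $r$-sets containing $v$. Then, with averages taken in $H$,
\[ \Pr\big(Z(H')<k^{-3s}Z(H)\big)\,\leq\,6\,(32k^2)^s\,\av{D(\vecX)^{3/2}}. \]
\end{lemma}

\begin{proof}
Choose $v_1,\ldots,v_s\in[n]$ independently and uniformly, and divide the sequence into $d$ blocks of length $r-1$. With probability at least $\frac12$, every block consists of distinct vertices other than $v$. Conditional on this, adjoining $v$ to each block gives the new edges of $H'$.

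Call a colouring $\sigma$ of $H$ \emph{flat} if $\sigma(v_i)\neq1$ for at most one index $i$. A flat colouring becomes a colouring of $H'$ when $v$ is suitably recoloured. Indeed, if $k\geq3$, give $v$ a colour which appears on no $v_i$. If $r\geq3$, every block contains a vertex of colour $1$, so give $v$ colour $2$. Hence $Z(H')$ is at least $1/k$ times the number of flat colourings.

To find flat colourings, put $w_1=k-1$ and $w_2=\cdots=w_k=-1$. For $i\in[s]$ and $I\subseteq[s]$, let $\phi_i=w_{\sigma(v_i)}$ and $\phi_I=\prod_{i\in I}\phi_i$. Define
\[ P(z)\,=\,\prod_{i=1}^s(1+z\phi_i),\qquad
   F\,=\,2P(1)-P'(1)\,=\,\sum_{I\subseteq[s]}(2-|I|)\,\phi_I. \]
If $\sigma$ is not flat, then $(1-z)^2$ divides $P(z)$, and so $F=0$. For every $\sigma$ we have $|F|\leq2^s\prod_i(1+|\phi_i|)\leq(2k)^s$. Now $\av{\phi_i}=0$ by the symmetry of the colours, and the terms with $|I|=2$ have coefficient zero. Thus
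\[ \av F\,=\,2-\sum_{|I|\geq3}(|I|-2)\av{\phi_I}. \]
Suppose that
\begin{equation}\label{eq:small}
 |\av{\phi_I}|\,\leq\,4^{-s}\qquad\text{for all $I\subseteq[s]$ with $|I|\geq3$}.
\end{equation}
Then $\av F\geq2-s2^s4^{-s}\geq1$. So the proportion of flat colourings is at least $(2k)^{-s}$, and $Z(H')\geq k^{-1}(2k)^{-s}Z(H)\geq k^{-3s}Z(H)$.

It remains to bound the probability that \eqref{eq:small} fails. We do this first without the conditioning. Since $\av{\phi_I}^2=\av{\phi_I(\sigma)\phi_I(\tau)}$ and the $v_i$ are independent,
\[ \E\big[\av{\phi_I}^2\big]\,=\,\av{R^{|I|}},\qquad\text{where}\quad
   R\,=\,\sum_{i,j=1}^k w_iw_jx_{ij}\,=\,\sum_{i,j=1}^k w_iw_j\big(x_{ij}-k^{-2}\big). \]
The first expression for $R$ gives $|R|\leq k^2$. The second gives $|R|\leq k^2\sqrt{2D(\vecX)}$, by the Cauchy--Schwarz inequality and \eqref{eq:taylor}. So $|R|^{|I|}\leq k^{2s}(2D(\vecX))^{3/2}$ when $3\leq|I|\leq s$. By Markov's inequality and a union bound over $I$, \eqref{eq:small} fails with probability at most $2^s16^sk^{2s}\,2^{3/2}\av{D(\vecX)^{3/2}}$. The conditioning multiplies this by at most $2$.
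\end{proof}

\begin{remark}
The recolouring of $v$ is the only step of the proof which uses $\max\{r,k\}\geq3$. Some step must do so, since for $r=k=2$ the graph contains a triangle with probability bounded away from zero.
\end{remark}

\subsection{Following the number of colourings}\label{sec:process}

Put
\[ \ell\,=\,\big\lceil\ln n/\sqrt{\ln\ln n}\,\big\rceil,\qquad L\,=\,3(r-1)\ell\ln k. \]
Then $L\geq1$ and $L=o(\ln n)$. Some vertex of $G_M$ has degree at least $\ell$ with probability at most $n\binom M\ell(r/n)^\ell\leq n(ecr/\ell)^\ell$. This tends to zero, because $\ell\ln\ell/\ln n\to\infty$.

Write $t_m=t_m(G_m)$, so that $t_0=4\ln n$. Let $T$ be the least $m\leq M$ at which one of the following occurs, with $T=\infty$ if there is no such $m$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $G_m$ is not $m$-typical.
\item $m\geq1$ and $Z(G_m)<e^{-L}Z(G_{m-1})$.
\item $t_m>n^{1/5}$.
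\end{enumerate}

\begin{lemma}\label{lem:jump}
The probability that $T\leq M$ and {\rm(ii)} occurs at time $T$ is $o(1)$.
\end{lemma}

\begin{proof}
For $0\leq m<M$ and $v\in[n]$, let $B_{m,v}$ be the event that $v\in e_{m+1}$, the degree of $v$ in $G_{m+1}$ is at most $\ell$, the hypergraph $G_m^v$ is $m$-typical with $t_m(G_m^v)\leq n^{1/5}$, and
\[ Z(G_{m+1})\,<\,e^{-L}Z(G_m^v). \]
Suppose that (ii) occurs at time $T=m+1$, and let $v\in e_{m+1}$. We have $t_m\leq n^{1/5}$ and $Z(G_m^v)\geq Z(G_m)$. So $B_{m,v}$ occurs, unless the degree bound above or the conclusion of Lemma~\ref{lem:typical} fails. These two failures have probability $o(1)$.

Now fix $m$ and $v$. Condition on the set of indices $i\leq m+1$ with $v\in e_i$, and on the edges $e_i$, $i\leq m+1$, which avoid $v$. This decides every requirement of $B_{m,v}$ except the displayed one. The edges through $v$ remain independent and uniform among the $r$-sets containing $v$. If the other requirements hold, we may apply Lemma~\ref{lem:vertex} with $H=G_m^v$ and $H'=G_{m+1}$, and then $k^{-3s}\geq e^{-L}$. Using \eqref{eq:typical} and $\Pr(v\in e_{m+1})=r/n$, we obtain
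\[ \Pr(B_{m,v})\,\leq\,\frac rn\,e^{O(\ell)}\big(Cn^{-4/5}\big)^{3/2}\,=\,n^{-11/5+o(1)}. \]
The sum over the $O(n^2)$ pairs $(m,v)$ is $o(1)$.
\end{proof}

\begin{lemma}\label{lem:drift}
The probability that $T\leq M$ and {\rm(iii)}, but not {\rm(ii)}, occurs at time $T$ is $o(1)$.
\end{lemma}

\begin{proof}
For $m<\min\{T,M\}$, let $y=y_m$ be the proportion of the colourings of $G_m$ in which $e_{m+1}$ is monochromatic. Then $t_{m+1}-t_m=\ln(1-q)-\ln(1-y)$. We truncate these increments, and stop at time $T$. That is, let $Y_0=t_0$ and
\[ Y_{m+1}-Y_m\,=\,\begin{cases}\ln(1-q)+\min\{L,\,-\ln(1-y_m)\}&\text{if }m<T,\\
   0&\text{if }m\geq T.\end{cases} \]
Thus $Y_m=t_m\geq\ln n$ for $m<T$, and $Y_T=t_T$ unless (ii) occurs at time $T$. Every increment is at least $-\ln2$, so $Y_m>0$ for all $m$.

Condition on $e_1,\ldots,e_m$, and suppose that $m<T$. We claim that
\begin{equation}\label{eq:step}
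 Y_{m+1}-Y_m\,\leq\,\frac{y-q}{1-q}+16L(y-q)^2.
\end{equation}
If $y\leq\frac34$, this is Taylor's theorem at $q$, since the second derivative of $-\ln(1-y)$ is at most $16$ on $[0,\frac34]$. If $y>\frac34$, then $y-q\geq\frac14$ and the right side is at least $L$. This proves \eqref{eq:step}.

Now $y^2$ is the proportion of pairs of colourings of $G_m$ for which $(\sigma,\tau)$ is constant on $e_{m+1}$. So, averaging over $e_{m+1}$ and using \eqref{eq:mono},
\[ \E[y]\,=\,\av{Q(\vecalpha)}+O(1/n),\qquad \E[y^2]\,=\,\av{Q(\vecX)}+O(1/n). \]
By \eqref{eq:taylor} and \eqref{eq:chain}, both $Q(\vecalpha)-q$ and $Q(\vecX)-q^2$ are $O(D(\vecX))$. Also $\av{D(\vecX)}\leq Ct_m/n$, by \eqref{eq:typical} and Jensen's inequality. Hence $\E[y]-q$ and $\E[y^2]-q^2$ are both $O(t_m/n)$, and so is
\[ \E[(y-q)^2]\,=\,\big(\E[y^2]-q^2\big)-2q\big(\E[y]-q\big). \]
Substituting in \eqref{eq:step} gives
\[ \E[Y_{m+1}\mid e_1,\ldots,e_m]\,\leq\,\big(1+O(L/n)\big)Y_m, \]
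and this is trivially true when $m\geq T$. Therefore $\E[Y_M]\leq e^{O(L)}\,4\ln n=n^{o(1)}$. On the event in the lemma, $Y_M=t_T>n^{1/5}$. The result follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Lemmas~\ref{lem:typical}, \ref{lem:jump} and~\ref{lem:drift}, \aas $T=\infty$. Then $t_M\leq n^{1/5}$, so $Z(G_M)>0$. Lemma~\ref{lem:opt} places $c_{r,k}$ in the required interval.
\end{proof}

\section{Optimisation}\label{sec:opt}

It remains to prove Lemma~\ref{lem:opt}. We reduce the infimum in \eqref{eq:const} to one variable, evaluate it for $r=2$, and compare the general case with this one.

\subsection{Reduction to one variable}

The form of the extremal vectors is familiar from~\cite{AN,DFG} and from mean-field Potts models~\cite{EW,JKRW}. It follows here from convexity alone.

\begin{lemma}\label{lem:shape}
The infimum in \eqref{eq:const} is unchanged if $\veca$ is restricted to the vectors
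\begin{equation}\label{eq:shape}
 \veca\,=\,\Big(p,\,\frac{1-p}{k-1},\,\ldots,\,\frac{1-p}{k-1}\Big),\qquad \frac1k<p\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda>0$ be the restricted infimum. We must show that $D(\veca)-\lambda(Q(\veca)-q)\geq0$ for every probability vector $\veca$. By compactness, we may take $\veca$ to minimise this expression. Up to an additive constant it equals $\sum_jh(a_j)$, where $h(z)=z\ln z-\lambda z^r$. The function $h''(z)=1/z-\lambda r(r-1)z^{r-2}$ is strictly decreasing for $z>0$, and changes sign at some $z_0$. So $h$ is strictly convex on $[0,z_0]$ and strictly concave on $[z_0,\infty)$.

If two coordinates of $\veca$ exceeded $z_0$, moving them slightly apart would decrease $\sum_jh(a_j)$. So the $k-1$ smallest coordinates lie in $[0,z_0]$. They are equal, since otherwise averaging them would decrease the sum. Thus $\veca$ is uniform, or is a permutation of a vector \eqref{eq:shape}. In either case the expression is nonnegative.
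\end{proof}

\begin{remark}\label{rem:same}
With $\beta=(1-p)/(k-1)$, the ratio in \eqref{eq:const} is the function $\eta(\beta)$ of~\cite[Section 3.4]{DFG}, where $c_{r,k}$ is defined as $(k^{r-1}-1)^2k^{1-r}\min_\beta\eta(\beta)$. So the two constants are equal. The last part of~\cite[Section 3]{DFG} discusses a further gain of about $(\ln k)/k$ for large parameters. That is not part of Theorem~\ref{thm:main}, and we do not consider it.
\end{remark}

\subsection{The case $r=2$}

The next value was found in~\cite{AN}. The two-point inequality behind it is that of Ordentlich and Weinberger~\cite{OW}. We prove it by taking a tangent in a squared variable, a device used by Jaakkola and Jordan~\cite{JJ}.

\begin{lemma}\label{lem:graph}
If $k\geq3$ then $\eta_{2,k}=\dfrac{k-1}{k-2}\,\ln(k-1)$.
\end{lemma}

\begin{proof}
For $p\in[0,1]$, let
\[ \psi(p)\,=\,p\ln p+(1-p)\ln(1-p)\,=\,-\ln2+\sum_{i=1}^\infty\frac{(2p-1)^{2i}}{2i(2i-1)}. \]
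The series shows that $\psi$ is a convex function of $(p-\frac12)^2$. Taking a tangent line in this variable, we get a quadratic $A+B(p-\frac12)^2\leq\psi(p)$ which has the same value and slope as $\psi$ at $p=1/k$. Since $\psi'(1/k)=-\ln(k-1)$, we have $B=k\ln(k-1)/(k-2)$. For $\veca$ as in \eqref{eq:shape}, it follows that
\[ D(\veca)\,=\,\psi(p)-\psi\Big(\frac1k\Big)-\psi'\Big(\frac1k\Big)\Big(p-\frac1k\Big)
   \,\geq\,B\Big(p-\frac1k\Big)^2\,=\,B\,\frac{k-1}{k}\Big(\sum_{j=1}^ka_j^2-\frac1k\Big). \]
By the symmetry of $\psi$ about $\frac12$, equality holds at $p=1-1/k$. Now apply Lemma~\ref{lem:shape}.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{lem:compare}
For all $r,k\geq2$ we have $\eta_{r,k}\geq\dfrac{1-1/k}{1-q}\,\eta_{2,k}$.
\end{lemma}

\begin{proof}
Fix a probability vector $\veca$ with $k$ entries, and put $g_s=\sum_ja_j^s-k^{1-s}$ for integers $s\geq1$. Then $g_1=0$, and expanding the products shows that
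\[ g_{s+1}-\frac{g_s}{k}\,=\,\frac1k\sum_{i<j}(a_i-a_j)(a_i^s-a_j^s). \]
Now $|a_i^s-a_j^s|\leq|a_i-a_j|(a_i+a_j)^{s-1}\leq|a_i-a_j|$. So the right side is at most its value for $s=1$, which is $g_2$. By induction,
\[ Q(\veca)-q\,=\,g_r\,\leq\,\Big(1+\frac1k+\cdots+\frac1{k^{r-2}}\Big)g_2
   \,=\,\frac{1-q}{1-1/k}\,g_2. \]
Since $D(\veca)\geq\eta_{2,k}\,g_2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Taking $\veca=(1,0,\ldots,0)$ in \eqref{eq:const} gives $c_{r,k}\leq(k^{r-1}-1)\ln k<u_{r,k}$. If $k=2$, then $c_{r,2}>0=u_{r,1}$ by \eqref{eq:taylor}. If $k\geq3$, Lemmas~\ref{lem:graph} and~\ref{lem:compare} give
\[ c_{r,k}\,\geq\,(k^{r-1}-1)\,\frac{(k-1)^2}{k(k-2)}\,\ln(k-1)
   \,>\,(k-1)^{r-1}\ln(k-1)\,=\,u_{r,k-1}, \]
because $k^{r-1}-1\geq(k-1)^{r-1}$ and $(k-1)^2>k(k-2)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
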